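\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,enumitem}
\setlist[enumerate]{font=\textup}
\usepackage[hidelinks]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{nota}{Notation}

\newcommand{\inv}{^{-1}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cs}{\mathrm{C}^*}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

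\title[Simplicity beyond the \'etale case]{Simplicity of reduced groupoid C*-algebras beyond the \'etale case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boldrini proved that the reduced C*-algebra of a second-countable Hausdorff minimal \'etale groupoid with compact unit space is simple exactly when its generic isotropy group is C*-simple. We extend this to minimal second-countable locally compact Hausdorff groupoids with a Haar system and no small subgroups, a class that includes Lie groupoids and actions of Lie groups. For Lie group actions, one C*-simple stabilizer suffices. The proof goes through a version of the theorem, phrased in terms of norms of nonnegative functions, that needs no hypothesis on subgroups. Finally, we construct actions of totally disconnected groups showing that both implications of the original statement fail once small subgroups are allowed.
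\end{abstract}

\maketitle

\section{Introduction}

Flows, actions of Lie groups and actions of totally disconnected groups give rise to $\cs$-algebras through locally compact groupoids that are not \'etale. As in the \'etale setting, one would like to read off from the groupoid whether the algebra is simple. Minimality is necessary, and one expects the remaining obstruction to come from the isotropy.

For discrete groups this expectation has recently been made precise. A locally compact group is \emph{$\cs$-simple} if its reduced $\cs$-algebra is simple. Following the boundary characterization of discrete $\cs$-simple groups \cite{KK,BKKO}, Ozawa proved that a minimal action on a compact space with one $\cs$-simple stabilizer has a simple reduced crossed product \cite{Ozawa}. After a partial result of Hartman and Kalantar \cite{HK}, the converse for countable groups was obtained by Bray and Kennedy \cite{BK} and independently by Boldrini. Boldrini then showed \cite{Bol} that a second-countable Hausdorff minimal \'etale groupoid $\cG$ with compact unit space has simple $\cs_r(\cG)$ if and only if the isotropy group $\cG_x^x$ is $\cs$-simple for a comeager set of units $x$.

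That proof rests on the simplicity criterion of Kennedy, Kim, Li, Raum and Ursu \cite{KKLRU} and on work of Christensen and Neshveyev \cite{CN1,CN2}, both of which concern \'etale groupoids. Outside this class, the closest results we know are of two kinds. Theorems of Effros--Hahn type \cite{GR,Ren91,IW} give simplicity when the isotropy is trivial in a suitably uniform sense; see also \cite{Arimoto} for boundary actions. In the other direction, Raum proved that $\cs$-simple groups are totally disconnected \cite{Raum}. This paper answers the following question.
\begin{center}
\textit{Does generic $\cs$-simplicity of the isotropy still characterize simplicity\\ of $\cs_r(\cG)$ when $\cG$ is not \'etale?}
\end{center}

We say that $\cG$ has \emph{no small subgroups} if every unit has a neighbourhood in $\cG$ that contains no nontrivial subgroup of an isotropy group. Examples are \'etale groupoids, Lie groupoids, actions of Lie groups on locally compact spaces, and groupoids whose isotropy groups have no nontrivial compact subgroups. We write $\cs_e(\cG_x^x)$ for the exotic completion of Christensen and Neshveyev, whose definition makes sense for non-\'etale groupoids (Definition \ref{def:exotic}).

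\begin{introthm}\label{thm:A}
Let $\cG$ be a minimal second-countable locally compact Hausdorff groupoid with a Haar system and no small subgroups. The following are equivalent:
\begin{enumerate}
\item $\cs_r(\cG)$ is simple;
\item $\cG_x^x$ is $\cs$-simple for a comeager set of units $x$;
\item $\cs_e(\cG_x^x)$ is simple for a comeager set of units $x$;
\item $\cs_e(\cG_x^x)$ is simple for some unit $x$;
\item for some unit $x$, the group $\cG_x^x$ is $\cs$-simple and $\cs_e(\cG_x^x)=\cs_r(\cG_x^x)$.
\end{enumerate}
These conditions force every isotropy group to be discrete.
\end{introthm}

For \'etale groupoids with compact unit space this is the main theorem of \cite{Bol}. Our proof is different: it uses neither \cite{KKLRU} nor analytic sets, and it passes through a statement that needs no hypothesis on subgroups.

Call an ideal $I$ of $\cs_r(\cG)$ a \emph{Herz ideal} if $\|f+I\|=\|f\|_r$ for every pointwise nonnegative $f\in C_c(\cG)$. Call $\cG$ \emph{Herz simple} if $0$ is the only Herz ideal. The name refers to Herz's majorization principle \cite{Herz}. Simplicity of $\cs_r(\cG)$ implies Herz simplicity, and we will see that the two notions agree for Lie groups, in particular for countable groups.

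\begin{introthm}\label{thm:B}
A second-countable locally compact Hausdorff groupoid $\cG$ with a Haar system is Herz simple if and only if $\cG_x^x$ is Herz simple for a comeager set of units $x$.

In particular, if $\cs_r(\cG)$ is simple, then for a comeager set of units $x$ the group $\cG_x^x$ is totally disconnected, has trivial amenable radical, and is $\cs$-simple if it is a Lie group.
\end{introthm}

The main new ingredient is that every locally compact group has a \emph{largest} Herz ideal (Theorem \ref{thm:largest}). This canonical ideal takes over the role played in \cite{Bol} by the stabilizers of the Furstenberg boundary, and it varies continuously over a comeager set of units.

For actions of Lie groups, the theorems of Ozawa, Bray--Kennedy and Boldrini extend in their one-point form. Our Lie groups are second countable, and may be disconnected or discrete.

\begin{introcor}\label{cor:C}
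Let a Lie group $G$ act minimally on a second-countable locally compact Hausdorff space $X$. The following are equivalent:
\begin{enumerate}
\item $C_0(X)\rtimes_rG$ is simple;
\item the stabilizer $G_x$ is $\cs$-simple for a comeager set of $x\in X$;
\item $G_x$ is $\cs$-simple for some $x\in X$.
\end{enumerate}
\end{introcor}

We end the paper by showing that the hypothesis on small subgroups cannot be removed from either direction of Theorem \ref{thm:A}. Thus Theorem \ref{thm:B} would be false for minimal groupoids with simplicity in place of Herz simplicity.

\begin{introthm}\label{thm:D}
There are minimal actions $G\curvearrowright X$ of second-countable totally disconnected locally compact groups on compact metrizable spaces such that, respectively,
\begin{enumerate}
\item a comeager set of points have trivial stabilizer, but $C(X)\rtimes_rG$ is not simple;
\item $C(X)\rtimes_rG$ is simple, but no stabilizer is $\cs$-simple.
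\end{enumerate}
\end{introthm}

\section{Notation and preliminaries}

\subsection{Groupoids and their C*-algebras}
Our general references are \cite{Ren80,Williams}.

\begin{nota}
From now on $\cG$ is a second-countable locally compact Hausdorff groupoid with nonempty unit space $X$ and left Haar system $(\mu^x)_{x\in X}$. We write $\cG_x=s\inv(x)$, $\cG^x=r\inv(x)$, $H_x=\cG_x^x$ and $\cG|_U=r\inv(U)\cap s\inv(U)$. The measure $\mu_x$ on $\cG_x$ is the image of $\mu^x$ under inversion. For $f\in C_c(\cG)$ we put $f_x=f|_{H_x}$, and for a function $\psi$ on $X$ we put $\psi f=(\psi\circ r)f$. Ideals are closed and two-sided, and representations are nondegenerate. Weak containment and weak equivalence are denoted by $\prec$ and $\sim$. The word \emph{nonnegative} always has its pointwise meaning.
\end{nota}

The maps $r$ and $s$ are open. The operations on $C_c(\cG)$ are $f^*(\gamma)=\overline{f(\gamma\inv)}$ and
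\[
(f*k)(\gamma)=\int f(\eta)k(\eta\inv\gamma)\,d\mu^{r(\gamma)}(\eta)=\int f(\gamma\eta\inv)k(\eta)\,d\mu_{s(\gamma)}(\eta).
\]
The regular representation $\lambda_x$ acts on $L^2(\cG_x,\mu_x)$ by convolution, and $\|f\|_r=\sup_x\|\lambda_x(f)\|$. We use three standard facts.
\begin{enumerate}[label=(G\arabic*)]
\item The function $x\mapsto\|\lambda_x(f)\|$ is lower semicontinuous and constant on orbits. Hence $\bigoplus_{x\in D}\lambda_x$ is faithful on $\cs_r(\cG)$ whenever the orbits through $D$ have dense union.
\item Every representation $\pi$ of $\cs(\cG)$ on a separable Hilbert space is the integrated form of a Borel representation of $\cG$ over a quasi-invariant measure $\nu$ on $X$ \cite{Ren87}. Bounded Borel functions $\psi$ on $X$ act by multiplication operators $M(\psi)$, and $\pi(\psi f)=M(\psi)\pi(f)$ for continuous $\psi$. The support of $\nu$ is invariant, and $M(1_O)$ commutes with $\pi$ for every invariant Borel set $O$.
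\item $\cs(\cG)$ has an approximate unit in $C_c(\cG)$ whose supports are eventually contained in any given neighbourhood of $X$ \cite[Section 2]{MRW}.
\end{enumerate}

Locally compact groups are assumed second countable and are treated as groupoids. So a unitary representation $\sigma$ of $H$ integrates to $\sigma(a)=\int a(h)\Delta(h)^{-1/2}\sigma(h)\,dh$, where $dh$ is a left Haar measure and $\Delta$ is the modular function. We call $\sigma$ \emph{tempered} if $\sigma\prec\lambda_H$. For a compact open subgroup $K$, the projection $p_K\in\cs_r(H)$ is the normalized indicator function of $K$.

\subsection{Induced representations}
Fix $x\in X$. The completion of $C_c(\cG_x)$ for the inner product
\[
\langle\xi,\eta\rangle(h)=\int\overline{\xi(\gamma)}\eta(\gamma h)\,d\mu_x(\gamma)\qquad(h\in H_x)
\]
is a Hilbert $\cs(H_x)$-module $E_x$, on which $\cs(\cG)$ acts by convolution. A representation $\sigma$ of $H_x$ induces the representation $\Ind\sigma$ on $E_x\otimes_\sigma\cH_\sigma$. Induction preserves weak containment, and $\Ind\lambda_{H_x}\cong\lambda_x$. For $\gamma\in\cG_x$, the representation $\sigma^\gamma(t)=\sigma(\gamma\inv t\gamma)$ of $H_{r(\gamma)}$ satisfies $\Ind\sigma^\gamma\cong\Ind\sigma$. See \cite[Chapter 5]{Williams}.

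Sending $\xi\otimes v$ to $\gamma\mapsto\int\xi(\gamma h)\Delta(h)^{-1/2}\sigma(h)v\,dh$ identifies $E_x\otimes_\sigma\cH_\sigma$ with the space of Borel functions $\xi\colon\cG_x\to\cH_\sigma$ such that
\begin{equation}\label{eq:model}
\xi(\gamma h)=\Delta(h)^{1/2}\sigma(h)\inv\xi(\gamma),\qquad
\|\xi\|^2=\int b(\gamma)\|\xi(\gamma)\|^2\,d\mu_x(\gamma)<\infty .
\end{equation}
Here $b$ is any nonnegative Borel function with $\int b(\gamma h)\,dh=1$ for all $\gamma$. In this model $\Ind\sigma(f)\xi=f*\xi$ and $M(\psi)\xi=(\psi\circ r)\xi$. The first formula makes sense for any bounded Borel function $f$ that vanishes off a compact set $L\subseteq\cG$, and it only involves the values of $f$ over the orbit of $x$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:Inorm}
\|\Ind\sigma(f)\|\le c_L\sup|f|,\qquad c_L=\sup_{z\in X}\max(\mu^z(L),\mu_z(L))<\infty .
\end{equation}

\begin{lem}\label{lem:orbit}
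If the measure $\nu$ in \textup{(G2)} is concentrated on the orbit $O$ of $y$, then $\pi\cong\Ind\tau$ for a representation $\tau$ of $H_y$.
\end{lem}
\begin{proof}
This is the imprimitivity theorem. The transitive locally compact groupoid $\mathcal T=\cG\ltimes(\cG_y/H_y)$ maps onto $\cG|_O$ by a continuous bijection, which is a Borel isomorphism and respects the Haar systems. So the Borel representation underlying $\pi$ integrates to $\cs(\mathcal T)$. Since $E_y$ is a $\cs(\mathcal T)$--$\cs(H_y)$ imprimitivity bimodule \cite[Theorem 2.8]{MRW}, that representation is induced from $H_y$, and hence so is $\pi$.
\end{proof}

For \'etale groupoids the following definition is due to Christensen and Neshveyev \cite{CN1}.

\begin{defn}\label{def:exotic}
The algebra $\cs_e(H_x)$ is the completion of $C_c(H_x)$ in the norm $\|a\|_e=\sup_\tau\|\tau(a)\|$, where $\tau$ ranges over the representations of $H_x$ such that $\Ind\tau$ factors through $\cs_r(\cG)$. We write $\cs_e(H_x)=\cs_r(H_x)$ if the canonical surjection $\cs_e(H_x)\to\cs_r(H_x)$ is injective.
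\end{defn}

\subsection{The groupoid-Chabauty space}
Let $\Sub(\cG)$ be the space of closed subgroups of isotropy groups, with the Fell topology. It is separable and metrizable, and the subgroups lying over a compact set of units form a compact subset. By \cite[Section 1]{Ren91}, one can choose left Haar measures $\beta_H$ so that $H\mapsto\int f\,d\beta_H$ is continuous on $\Sub(\cG)$ for all $f\in C_c(\cG)$. Put $\beta_x=\beta_{H_x}$. Then $\sup_x\beta_x(L)<\infty$ for every compact $L\subseteq\cG$.

We will use Baire's theorem that a map of Baire class one from a Polish space to a separable metrizable space is continuous at each point of a dense $G_\delta$ set \cite[Theorem 24.14]{Kechris}. It applies in particular to semicontinuous functions. The next lemma is well known, compare \cite[Section 1]{Ren91}.

\begin{lem}\label{lem:X0}
The set $X_0$ of continuity points of $x\mapsto H_x$ is an invariant dense $G_\delta$ subset of $X$.
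\end{lem}
\begin{proof}
The isotropy bundle $\Iso(\cG)$ is closed. So $\{x\colon H_x\cap L\ne\emptyset\}=s(\Iso(\cG)\cap L)$ is compact when $L$ is compact, and $F_\sigma$ when $L$ is open. Thus the map has Baire class one. Let $x\in X_0$, $\gamma\in\cG_x$ and $z_n\to r(\gamma)$. As $r$ is open, after passing to a subsequence there are $\gamma_n\to\gamma$ with $r(\gamma_n)=z_n$. Then $H_{z_n}=\gamma_nH_{s(\gamma_n)}\gamma_n\inv\to H_{r(\gamma)}$.
\end{proof}

\subsection{Small subgroups and C*-simple groups}
Among the examples listed before Theorem \ref{thm:A}, only Lie groupoids need an argument.

\begin{lem}
A Hausdorff Lie groupoid has no small subgroups.
\end{lem}
\begin{proof}
Near a unit $y$ choose coordinates $\gamma\mapsto(s(\gamma),v(\gamma))\in X\times\mathbb R^d$ in which the units are given by $v=0$. Let $m(\gamma,w)=v(\eta\gamma)$, where $\eta$ has coordinates $(r(\gamma),w)$. The map $m$ is smooth, $m(\gamma,0)=v(\gamma)$ and $m(y,w)=w$. Hence $|m(\gamma,w)-v(\gamma)-w|\le|w|/2$ near $(y,0)$. For $\gamma\in\Iso(\cG)$ near $y$, the choice $w=v(\gamma)$ gives $|v(\gamma^2)|\ge\frac32|v(\gamma)|$. So the powers of $\gamma$ leave a fixed neighbourhood of $y$ unless $\gamma$ is a unit.
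\end{proof}

We need two characterizations of $\cs$-simplicity, namely \cite[Theorem 1.2]{BKKO} and \cite[Theorem 1.1]{Kennedy}. The second is used only for Corollary \ref{cor:C}.

\begin{thm}\label{thm:discrete}
For a countable discrete group $\Gamma$, the following are equivalent:
\begin{enumerate}
\item $\Gamma$ is $\cs$-simple;
\item $\lambda_{\Gamma/P}\sim\lambda_\Gamma$ for every amenable subgroup $P$;
\item every amenable subgroup has a sequence of conjugates converging to $\{e\}$ in $\Sub(\Gamma)$.
\end{enumerate}
\end{thm}

\section{Herz ideals and generic continuity}

The goal of this section is to attach a canonical ideal to every isotropy group and to show that, over a comeager set of units, induction does not lose this information.

\begin{thm}\label{thm:largest}
For every locally compact group $H$, the algebra $\cs_r(H)$ has a largest Herz ideal $J_H$.
\end{thm}
\begin{proof}
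Let $S$ be the weak* compact convex set of positive functionals of norm at most one on $\cs_r(H)$. We view them as continuous positive definite functions on $H$. For an ideal $I$, let $S_I$ consist of those that vanish on $I$.

Every $\phi\in S$ is a weak* limit of finite sums of vector functionals $\langle\lambda_H(\cdot)\xi_j,\xi_j\rangle$ with $\sum\|\xi_j\|^2\le1$. Replacing each $\xi_j$ by $|\xi_j|$ and passing to a cluster point, we find $\psi\in S$ with $|\phi|\le\psi$ pointwise. The pointwise order is weak* closed. So by compactness and Zorn's lemma we may take $\psi$ in the set $\mathcal M$ of pointwise maximal nonnegative elements of $S$. We claim that $I$ is a Herz ideal if and only if $\mathcal M\subseteq S_I$. The intersection of the kernels of the GNS representations of the elements of $\mathcal M$ is then the required ideal.

Suppose $\mathcal M\subseteq S_I$, and let $f\in C_c(H)$ be nonnegative. Choose $\phi\in S$ with $\phi(f^**f)=\|f\|_r^2$, and $\psi\in\mathcal M$ with $|\phi|\le\psi$. Then $\|f\|_r^2\le\psi(f^**f)\le\|f+I\|^2$, so $I$ is Herz.

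Conversely, let $I$ be Herz and $\psi\in\mathcal M$. Let $g=g^*\in C_c(H)$ be nonnegative with $\|g\|_r=1$. By the majorization above, $1$ lies in the spectrum of $g$. So the nonnegative function $g+g*g$ has norm $2$, and its image modulo $I$ has the same norm. Since $|t+t^2|<2$ on $[-1,1)$, the spectrum of $g+I$ contains $1$. Applying this to a multiple of $f+f^*$, we get
\[
\max_{\phi\in S_I}\re\phi(f)=\tfrac12\|f+f^*\|_r\ge\psi(f)\qquad\text{for all nonnegative }f\in C_c(H).
\]
Given nonnegative $f_1,\dots,f_n$, the compact convex set of vectors $(\re\phi(f_j)-\psi(f_j))_j$ with $\phi\in S_I$ must meet $[0,\infty)^n$. Otherwise a separating functional would produce a nonnegative combination of the $f_j$ violating the last inequality. By compactness there is $\phi\in S_I$ with $\re\phi\ge\psi$ pointwise. Choose $\psi'\in\mathcal M$ with $\psi'\ge|\phi|$. Then $\psi'\ge|\phi|\ge\re\phi\ge\psi$, and maximality forces equality throughout. Hence $\psi=\phi\in S_I$.
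\end{proof}

An isomorphism $H\to H'$ carries $J_H$ to $J_{H'}$, because the induced isomorphism of $\cs$-algebras preserves nonnegative functions. We abbreviate $J_x=J_{H_x}$.

In the next two proofs we use the following consequence of the spectral theorem: if $T$ is a positive operator and $\langle T^n\xi,\xi\rangle=O(c^n)$ for each $\xi$ in a total set, then $\|T\|\le c$. The first step of the next proof is a known norm comparison, see \cite[Lemma 2.3]{Shalom}, and the conclusion that $H$ is totally disconnected extends a theorem of Raum \cite{Raum}.

\begin{prop}\label{prop:groups}
Let $H$ be a Herz simple locally compact group. Then $\lambda_{H/P}\sim\lambda_H$ for every closed amenable subgroup $P$, the amenable radical of $H$ is trivial, and $H$ is totally disconnected. Consequently a Lie group is Herz simple if and only if it is $\cs$-simple, and in that case it is discrete.
\end{prop}
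\begin{proof}
Since $P$ is amenable, $\pi=\lambda_{H/P}$ is tempered. It has a nonnegative positive definite coefficient $\phi$ with $\phi(e)>0$. If $u\in C_c(H)$ is nonnegative with small support, then $\langle\lambda_H(\cdot)u,u\rangle\le C\phi$ pointwise for some $C$. For nonnegative $f,k\in C_c(H)$ and $g=f^**f$, this gives
\[
\langle\lambda_H(g)^n\lambda_H(k)u,\lambda_H(k)u\rangle\le C\phi(k^**g^n*k)=O(\|\pi(f)\|^{2n}).
\]
The vectors $\lambda_H(k)u$ are total, so $\|f\|_r\le\|\pi(f)\|$. Thus $\ker\pi$ is a Herz ideal, and $\pi\sim\lambda_H$. If $P$ is normal, it acts trivially in $\pi$, hence also in $\lambda_H$, and so $P=\{e\}$.

The identity component $R$ of $H$ therefore has trivial amenable radical. By the Gleason--Yamabe theorem it is a semisimple Lie group with trivial centre and no compact factors. Suppose $R\neq\{e\}$, and let $P$ be a minimal parabolic subgroup of $R$. It is amenable, and each of its $H$-conjugates is an $R$-conjugate. Hence $\lambda_{H/P}|_R$ is a direct integral of copies of $\lambda_{R/P}$. The latter is a principal series representation, so the Casimir operator $\Omega$ acts in it by a scalar $c$. Thus $\lambda_{H/P}|_R$ vanishes on $\Omega f-cf$ for all $f\in C_c^\infty(R)$. Some of these functions are nonzero, and $\lambda_H|_R$ does not vanish on them. This contradicts $\lambda_{H/P}\sim\lambda_H$.

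Finally, a totally disconnected Lie group is discrete, and Theorem \ref{thm:discrete} applies.
\end{proof}

\begin{lem}\label{lem:indherz}
Let $\sigma$ be a tempered representation of $H_x$ whose kernel is a Herz ideal. Then $\|\Ind\sigma(f)\|=\|\lambda_x(f)\|$ for every nonnegative $f\in C_c(\cG)$.
\end{lem}
\begin{proof}
The inequality $\le$ holds because $\sigma$ is tempered. Let $g=f^**f$ and let $\xi\in C_c(\cG_x)$ be nonnegative. The functions $a_n=\langle\xi,g^n*\xi\rangle\in C_c(H_x)$ are nonnegative, so
\[
\|a_n\|_r=\|\sigma(a_n)\|\le\|\Ind\sigma(f)\|^{2n}\|\sigma(a_0)\|.
\]
The $n$th moment of $\lambda_x(g)$ at $\xi\otimes v\in E_x\otimes L^2(H_x)$ is at most $\|a_n\|_r\|v\|^2$, and these vectors are total.
\end{proof}

\begin{prop}\label{prop:Y}
There is a comeager set $Y\subseteq X_0$ such that
\begin{enumerate}
\item for all $f\in C_c(\cG)$, the functions $x\mapsto\|f_x\|_r$ and $x\mapsto\|f_x+J_x\|$ are continuous on $Y$;
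\item for all $x\in Y$, the set $\cG_x\cap r\inv(Y)$ is dense in $\cG_x$.
\end{enumerate}
\end{prop}
\begin{proof}
On functions supported in a fixed compact set, both seminorms in (1) are bounded by a constant times $\sup|f|$, uniformly in $x$. It is therefore enough to arrange continuity for countably many $f$.

Let $x_n\to x$ in $X_0$, and let $\mathcal B$ be the restriction of $\Iso(\cG)$ to $\{x\}\cup\{x_n\colon n\in\N\}$. This is a closed subgroupoid with Haar system $(\beta_z)$, and every $k\in C_c(\mathcal B)$ extends to $C_c(\cG)$. By (G1) applied to $\mathcal B$, we have $\|f_x\|_r\le\liminf\|f_{x_n}\|_r$. Baire's theorem gives a dense $G_\delta$ set $X_1\subseteq X_0$ on which all the functions $x\mapsto\|f_x\|_r$ are continuous.

Now let $x_n\to x$ in $X_1$, and fix a free ultrafilter $\mathcal U$ on $\N$. The formula $q(k)=\lim_{\mathcal U}\|k_{x_n}+J_{x_n}\|$ defines a $\cs$-seminorm on $C_c(\mathcal B)$, and
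\[
q(k)\le\lim_n\|k_{x_n}\|_r=\|k_x\|_r,
\]
with equality for nonnegative $k$. So $q$ descends to a $\cs$-seminorm on $\cs_r(H_x)$ whose kernel is a Herz ideal. By Theorem \ref{thm:largest}, $q(k)\ge\|k_x+J_x\|$. As $\mathcal U$ was arbitrary, $x\mapsto\|f_x+J_x\|$ is lower semicontinuous on $X_1$. Hence (1) holds on a dense $G_\delta$ set $X_2\subseteq X_1$.

Write $X_2=\bigcap_nW_n$ with $W_n$ open and dense in $X$. Since $r$ and $s$ are open, $s(V)\setminus s(V\cap r\inv(W_n))$ is nowhere dense for every open $V\subseteq\cG$. Let $V$ run through a countable base. If $x$ avoids all these sets, then each $r\inv(W_n)$ is dense in $\cG_x$, and hence so is $r\inv(X_2)$. The set $X_3$ of all $x$ for which $r\inv(X_2)$ is dense in $\cG_x$ is therefore comeager. It is also invariant, so $Y=X_2\cap X_3$ satisfies (1) and (2).
\end{proof}

We fix such a set $Y$ for the rest of the paper.

\begin{prop}\label{prop:restriction}
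Let $(\sigma_x)_{x\in Y}$ be representations of the groups $H_x$ such that $\sigma_{s(\gamma)}^\gamma\sim\sigma_{r(\gamma)}$ for all $\gamma\in\cG|_Y$, and such that $x\mapsto\|\sigma_x(f_x)\|$ is continuous on $Y$ for all $f\in C_c(\cG)$. If $y\in Y$ and $\tau$ is a representation of $H_y$ with
\[
\Ind\tau\prec\Pi=\bigoplus_{x\in Y}\Ind\sigma_x,
\]
then $\tau\prec\sigma_y$.
\end{prop}
\begin{proof}
Fix $f\in C_c(\cG)$. For $x\in X_0$ and a representation $\sigma$ of $H_x$, define an operator on the space \eqref{eq:model} by
\[
(T_\sigma\xi)(\gamma)=\int f(t)\xi(t\inv\gamma)\,d\beta_{r(\gamma)}(t)=\sigma^\gamma(f_{r(\gamma)})\,\xi(\gamma).
\]
Conjugation by $\gamma$ pulls $\beta_{r(\gamma)}$ back to a multiple of $\beta_x$. The multiple depends continuously on $\gamma\in\cG_x$, because $r(\gamma)\in X_0$ by Lemma \ref{lem:X0}. So $\gamma\mapsto\sigma^\gamma(f_{r(\gamma)})$ is norm continuous, and the decomposable operator $T_\sigma$ has norm $\sup_\gamma\|\sigma^\gamma(f_{r(\gamma)})\|$. Put $T=\bigoplus_{x\in Y}T_{\sigma_x}$. Using Proposition \ref{prop:Y}(2), we obtain
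\begin{equation}\label{eq:T}
\|\tau(f_y)\|\le\|T_\tau\|,\qquad\|T\|\le\sup_{z\in Y}\|\sigma_z(f_z)\|.
\end{equation}

We claim that $\|T_\tau\|\le\|T\|$. For $k\in C_c(\cG)$ set
\[
\tilde k(\gamma)=\int f(t)k(t\inv\gamma)\,d\beta_{r(\gamma)}(t)\qquad(\gamma\in r\inv(X_0)).
\]
This function is bounded and continuous on $r\inv(X_0)$, and vanishes off a compact subset of $\cG$. Fubini's theorem gives $T_\sigma\Ind\sigma(k)=\Ind\sigma(\tilde k)$ for all $\sigma$ as above.

Let $C$ be a compact subset of the orbit of $y$. Choose $k'\in C_c(\cG)$ that agrees with $\tilde k$ on the closed set $r\inv(C)$, and a compact set $L$ off which both functions vanish. Let $\varepsilon>0$. By compactness of $L$, there is a neighbourhood $W$ of $C$ such that $|k'-\tilde k|<\varepsilon$ on $r\inv(W\cap X_0)$. Choose $\psi\in C_c(W)$ with $1_C\le\psi\le1$. The weak containment and \eqref{eq:Inorm} give
\begin{align*}
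\|M(1_C)T_\tau\Ind\tau(k)\|&=\|M(1_C)\Ind\tau(\psi k')\|\le\|\Pi(\psi k')\|\\
&\le\|M(\psi)T\,\Pi(k)\|+c_L\varepsilon\le\|T\|\,\|k\|_{\cs(\cG)}+c_L\varepsilon .
\end{align*}
Let $\varepsilon\to0$, let $C$ increase to the orbit, which is $\sigma$-compact, and let $k$ run through a contractive approximate unit. The claim follows.

Together with \eqref{eq:T}, the claim yields $\|\tau(f_y)\|\le\sup_{z\in Y}\|\sigma_z(f_z)\|$. Apply this to $\psi f$, where $0\le\psi\le1$, $\psi(y)=1$ and the support of $\psi$ shrinks to $y$. By the continuity hypothesis, $\|\tau(f_y)\|\le\|\sigma_y(f_y)\|$. Every element of $C_c(H_y)$ has the form $f_y$, so $\tau\prec\sigma_y$.
\end{proof}

Taking $\sigma_x=\lambda_{H_x}$ and using (G1), we obtain the following. For \'etale groupoids it is due to Christensen and Neshveyev \cite[Theorem 5.1]{CN2}.

\begin{cor}\label{cor:exotic}
For every $y\in Y$ we have $\cs_e(H_y)=\cs_r(H_y)$.
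\end{cor}

\section{Proof of the main theorems}

Proposition \ref{prop:restriction} will take us from $\cG$ to its isotropy groups. To go back we must localize an ideal at a unit $y$. In the \'etale case one uses functions on $X$ for this. We use instead averaging operators over a proper open subgroupoid.

\begin{lem}\label{lem:N}
Let $K$ be a compact open subgroup of $H_y$, and let $V_0$ be an open neighbourhood of $K$ in $\cG$. There is an open subgroupoid $\cN\subseteq V_0$, with unit space $U\ni y$, such that $\cN_y^y=K$ and $\cN|_C$ is compact for every compact $C\subseteq U$.
\end{lem}
\begin{proof}
We may assume $V_0\cap H_y=K$. Since $K$ is a compact group, it has a symmetric precompact open neighbourhood $V$ with $\overline V\cup\overline V\,\overline V\subseteq V_0$. The compact set $L=(\overline V\cup\overline V\,\overline V)\setminus V$ misses $H_y$. Hence $y$ has an open neighbourhood $U\subseteq V\cap X$ with $L\cap\cG|_U=\emptyset$. Then $\cN=V\cap\cG|_U=\overline V\cap\cG|_U$ is closed under products and has the required properties.
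\end{proof}

Fix $y,K,\cN,U$ as in the lemma. As $\cN$ is proper, $U/\cN$ is locally compact, Hausdorff and second countable. We identify functions on $U/\cN$ with $\cN$-invariant functions on $U$, and write $\cN y=r(\cN_y)$. For $u,u'\in C_c(U)$ put
\[
m(u)(x)=\int_{\cN^x}u(s(\gamma))\,d\mu^x(\gamma),\qquad
\theta_{u,u'}(\gamma)=1_\cN(\gamma)\,u(r(\gamma))\,\overline{u'(s(\gamma))}.
\]
Then $m(u)$ is continuous and $\cN$-invariant, $\theta_{u,u'}\in C_c(\cG)$, and
\begin{equation}\label{eq:theta}
\theta_{u,u'}^*=\theta_{u',u},\qquad\theta_{u,u'}*\theta_{w,w'}=\theta_{u\,m(\overline{u'}w),\,w'}.
\end{equation}
Start from a nonnegative function in $C_c(U)$ that is positive at $y$, and divide it by a suitable invariant function. This gives a nonnegative $\varphi\in C_c(U)$ with $m(\varphi^2)=1$ on an open $\cN$-invariant neighbourhood $W$ of $y$. By \eqref{eq:theta}, the map $\psi\mapsto\theta_{\psi\varphi,\varphi}$ is a $*$-homomorphism $C_0(W/\cN)\to\cs_r(\cG)$. Choose $\psi_n\in C_c(W/\cN)$ with values in $[0,1]$, equal to $1$ near the class of $y$, with supports shrinking to that class, and with $\psi_n\psi_{n+1}=\psi_{n+1}$. Set
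\[
e_n=\theta_{\psi_n\varphi,\varphi}.
\]
Each $e_n$ is a nonzero nonnegative function and a positive contraction in $\cs_r(\cG)$, and $e_me_n=e_n$ for $m<n$.

\begin{lem}\label{lem:localize}
Let $I$ be an ideal of $\cs_r(\cG)$, and let $\rho_n$ be states vanishing on $I$ with $\rho_n(e_n^2)>0$. Let $\omega$ be a weak* cluster point of the states $\rho_n(e_n\,\cdot\,e_n)/\rho_n(e_n^2)$. Then $\omega$ is a state with $\omega(e_n)=1$ for all $n$, and its GNS representation has the form $\Ind\tau$ for a representation $\tau$ of $H_y$.

In particular, if $I$ contains no $e_n$, then $\Ind\tau$ factors through $\cs_r(\cG)/I$ for some nonzero representation $\tau$ of $H_y$.
\end{lem}
\begin{proof}
The first assertion follows from $e_me_n=e_n$. The GNS vector $\xi$ is then fixed by every $e_n$. So it lies in the range of $M(1_{C_n})$, where $C_n=\supp(\psi_n\varphi)$. The sets $C_n$ decrease to a subset of the orbit $O$ of $y$, so $M(1_O)\xi=\xi$. Since $\xi$ is cyclic, (G2) gives $M(1_O)=1$, and Lemma \ref{lem:orbit} applies.
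\end{proof}

\begin{prop}\label{prop:herzlocal}
Suppose that $H_y$ is totally disconnected, and let $I$ be a Herz ideal of $\cs_r(\cG)$. There is a representation $\sigma$ of $H_y$ such that $\Ind\sigma$ factors through $\cs_r(\cG)/I$ and $\|\sigma(a)\|\ge\|a\|_r$ for all nonnegative $a\in C_c(H_y)$.
\end{prop}
\begin{proof}
We may take direct sums, replace $a$ by $a^**a$, and approximate. So it suffices to treat a single nonzero nonnegative $a=a^*\in C_c(H_y)$ that is bi-invariant under a compact open subgroup $K$. Normalize the Haar measure of $H_y$ so that $K$ has mass one, and take $\cN,\varphi,e_n$ as above.

Let $\tau$ be any representation of $H_y$. For a $K$-fixed vector $v$, let $\xi_v$ be the element of \eqref{eq:model} that vanishes off $\cN_yH_y$ and satisfies $\xi_v(\eta)=\varphi(r(\eta))v$ for $\eta\in\cN_y$. Taking $b=1_{\cN_y}$ on $\cN_yH_y$ shows that $\|\xi_v\|=\|v\|$. Since $\psi_n\to1_{\cN y}$ pointwise, the operators $\Ind\tau(e_n)$ decrease strongly to the projection $Q$ given by
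\[
Q\xi=\xi_v,\qquad v=\int_{\cN_y}\varphi(r(\eta))\,\xi(\eta)\,d\mu_y(\eta).
\]
The range of $Q$ consists of all the vectors $\xi_v$.

The map $(\eta,h,\zeta)\mapsto\eta h\zeta\inv$ is a proper surjection from $\cN_y\times H_y\times\cN_y$ onto $\cG|_{\cN y}$, which is closed in $\cG|_U$. As $a$ is bi-$K$-invariant, the formula
\[
f(\eta h\zeta\inv)=\varphi(r(\eta))\,a(h)\,\varphi(r(\zeta))
\]
defines a continuous compactly supported function on $\cG|_{\cN y}$. Extend it to a nonnegative function $f=f^*\in C_c(\cG|_U)$. Integration over $\cN_yH_y$ is given by $\int F\,d\mu_y=\int_{\cN_y}\int_{H_y}F(\zeta h\inv)\,dh\,d\mu_y(\zeta)$. For $\eta\in\cN_y$ we therefore have
\[
(f*\xi_v)(\eta)=\varphi(r(\eta))\int_{\cN_y}\varphi(r(\zeta))^2\,d\mu_y(\zeta)\int_{H_y}a(h)\Delta(h)^{-1/2}\tau(h)v\,dh .
\]
The first integral equals $1$, so
\begin{equation}\label{eq:compress}
Q\Ind\tau(f)\,\xi_v=\xi_{\tau(a)v}.
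\end{equation}

For $\tau=\lambda_{H_y}$ this shows that $\|e_nfe_n\|_r\ge\|a\|_r$. The function $e_nfe_n$ is nonnegative and self-adjoint, and $I$ is Herz. So there are states $\rho_n$ vanishing on $I$ with $|\rho_n(e_nfe_n)|\ge\|a\|_r$. The state $\omega$ of Lemma \ref{lem:localize} vanishes on $I$ and satisfies $|\omega(f)|\ge\|a\|_r$. Its GNS representation is some $\Ind\tau$. Its cyclic vector is fixed by all $e_n$, so it equals $\xi_v$ for a unit vector $v$. By \eqref{eq:compress}, $|\langle\tau(a)v,v\rangle|\ge\|a\|_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Suppose that $\cG$ is Herz simple. For $x\in Y$, let $\sigma_x$ be a representation of $\cs_r(H_x)$ with kernel $J_x$. This family satisfies the hypotheses of Proposition \ref{prop:restriction}, by Proposition \ref{prop:Y} and the invariance of $J_H$ under isomorphisms. By Lemma \ref{lem:indherz} and (G1), the kernel of $\Pi=\bigoplus_{x\in Y}\Ind\sigma_x$ in $\cs_r(\cG)$ is a Herz ideal. So $\Pi$ is faithful. For each $y\in Y$ we get $\Ind\lambda_{H_y}\prec\Pi$, and hence $\lambda_{H_y}\prec\sigma_y$. This says that $J_y=0$.

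Conversely, suppose that $H_y$ is Herz simple for all $y$ in a comeager set $D$, which we may take inside $Y$. Let $I$ be a Herz ideal of $\cs_r(\cG)$ and let $y\in D$. By Proposition \ref{prop:groups}, $H_y$ is totally disconnected. Let $\sigma$ be given by Proposition \ref{prop:herzlocal}. It is tempered by Corollary \ref{cor:exotic}, and its kernel in $\cs_r(H_y)$ is a Herz ideal. Hence $\sigma\sim\lambda_{H_y}$ and $I\subseteq\ker\lambda_y$. Since $D$ is dense, $I=0$.

The last sentence of the theorem follows from Proposition \ref{prop:groups}.
\end{proof}

The next proposition is the point at which small subgroups matter for the passage from isotropy to simplicity.

\begin{prop}\label{prop:nss}
Suppose that $\cG$ is minimal and has no small subgroups, and that $H_y$ is discrete. Then all isotropy groups are discrete. Moreover, for every proper ideal $I$ of $\cs_r(\cG)$ there is a nonzero representation $\tau$ of $H_y$ such that $\Ind\tau$ factors through $\cs_r(\cG)/I$.
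\end{prop}
\begin{proof}
Apply Lemma \ref{lem:N} with $K=\{y\}$ and with $V_0$ containing no nontrivial subgroup. Then $\cN$ is open and principal. So $H_x$ is discrete for $x\in U$, and by minimality for all $x$.

By Lemma \ref{lem:localize}, it remains to show that an ideal $I$ containing some $e_n$ is all of $\cs_r(\cG)$. Let $W'\subseteq W$ be an open neighbourhood of $y$ on which $\psi_n=1$. For $u,u'\in C_c(W')$, \eqref{eq:theta} gives $\theta_{u,u'}=\theta_{u,\varphi}*e_n*\theta_{\varphi,u'}\in I$. As $\cN$ is principal and proper, $(r,s)$ embeds $\cN|_{W'}$ as a closed subset of $W'\times W'$. The Stone--Weierstrass theorem now shows that $C_c(\cN|_{W'})\subseteq I$.

Let $\chi\in C_c(W')$, and let $(u_j)$ be an approximate unit as in (G3). Eventually $\chi u_j\in C_c(\cN|_{W'})$, so $\chi f=\lim\chi u_j*f\in I$ for all $f\in C_c(\cG)$. Hence $M(\chi)=0$ in every separable representation that vanishes on $I$. The support of the associated measure $\nu$ is closed, invariant and disjoint from $W'$, so it is empty. Thus $I=\cs_r(\cG)$.
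\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
A Herz simple isotropy group is totally disconnected by Proposition \ref{prop:groups}. As $\cG$ has no small subgroups, van Dantzig's theorem shows that it is discrete, and hence $\cs$-simple. So (1)$\Rightarrow$(2) follows from Theorem \ref{thm:B}.

Corollary \ref{cor:exotic} gives (2)$\Rightarrow$(3), and (3)$\Rightarrow$(4) holds because comeager sets are nonempty. Since $\cs_r(H_x)$ is a nonzero quotient of $\cs_e(H_x)$, we have (4)$\Rightarrow$(5).

Assume that (5) holds at $y$. Then $H_y$ is discrete by the first paragraph, and so are all isotropy groups by Proposition \ref{prop:nss}. Let $I$ be a proper ideal, and take $\tau$ as in that proposition. It is a nonzero representation of the simple algebra $\cs_e(H_y)=\cs_r(H_y)$, so $\tau\sim\lambda_{H_y}$. Therefore $I\subseteq\ker\lambda_y$, which is zero by minimality.
\end{proof}

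If small subgroups are allowed but the isotropy groups are Lie groups, the same arguments identify what has to be added.

\begin{cor}\label{cor:Lieiso}
Suppose that $\cG$ is minimal and that its isotropy groups are Lie groups. Then $\cs_r(\cG)$ is simple if and only if $H_x$ is $\cs$-simple for a comeager set of $x$ and no proper ideal contains a nonzero nonnegative function in $C_c(\cG)$.
\end{cor}
\begin{proof}
Necessity follows from Theorem \ref{thm:B}. For sufficiency, choose $y\in Y$ with $H_y$ $\cs$-simple, hence discrete, and form the functions $e_n$ for $K=\{y\}$. A proper ideal $I$ contains no $e_n$. By Lemma \ref{lem:localize} and Corollary \ref{cor:exotic}, $I\subseteq\ker\Ind\tau$ for a nonzero tempered $\tau$. As before, $I\subseteq\ker\lambda_y=0$.
\end{proof}

We turn to Lie group actions. Here we use a result of Caprace and Monod \cite[Theorem 2(a),(h) and Corollary 4]{CM}: in a Lie group, every Chabauty limit of closed amenable subgroups is amenable. The construction of the state $\phi$ below is the one used in \cite{Haagerup,Kennedy}.

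\begin{proof}[Proof of Corollary \ref{cor:C}]
Let $\cG=G\ltimes X$, so that $\cs_r(\cG)\cong C_0(X)\rtimes_rG$. By Theorem \ref{thm:A}, only (3)$\Rightarrow$(1) needs proof. Suppose $G_x$ is $\cs$-simple. By Propositions \ref{prop:groups} and \ref{prop:nss}, all stabilizers are discrete. Let $I$ be a proper ideal, let $y\in Y$, and put $\Gamma=G_y$. Proposition \ref{prop:nss} and Corollary \ref{cor:exotic} give a nonzero tempered representation $\tau$ of $\Gamma$ with $I\subseteq\ker\Ind\tau$.

Take a state of $\cs_r(\Gamma)$ vanishing on $\ker\tau$ and extend it to $C(\partial_F\Gamma)\rtimes_r\Gamma$, where $\partial_F\Gamma$ is the Furstenberg boundary. By strong proximality, some limit $\phi$ of its $\Gamma$-conjugates restricts to a point mass $\delta_z$ on $C(\partial_F\Gamma)$. This state still vanishes on $\ker\tau$. Since $C(\partial_F\Gamma)$ lies in its multiplicative domain, the positive definite function $\phi|_\Gamma$ is supported on $P=\Gamma_z$. The group $P$ is amenable \cite[Proposition 2.7]{BKKO}.

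Let $Z$ be the closure of the $G$-orbit of $(y,P)$ in $X\times\Sub(G)$. By minimality and compactness of $\Sub(G)$, it contains a point $(x,P')$. Here $P'\le G_x$, and $P'$ is amenable by the result of Caprace and Monod. By Theorem \ref{thm:discrete}(3), $(x,\{e\})\in Z$. So there are $g_n\in G$ with $g_ny\to x$ and $g_nPg_n\inv\to\{e\}$. As $G$ has no small subgroups, $g_nPg_n\inv$ eventually meets any given compact set in at most $\{e\}$. Consequently
\[
\Phi_n(f)=\sum_{h\in P}\phi(h)\,f(g_nhg_n\inv,g_ny)\longrightarrow f(e,x)\qquad(f\in C_c(\cG)).
\]
For $k\in C_c(\cG)$, the map $f\mapsto\Phi_n(k^**f*k)$ is a vector functional of the representation induced from a conjugate of the GNS representation of $\phi|_\Gamma$. It therefore extends to a positive functional on $\cs_r(\cG)$ that vanishes on $I$ and has norm $\Phi_n(k^**k)$. These norms are bounded, so the limit functional $\langle\lambda_x(\cdot)k,k\rangle$ vanishes on $I$. Hence $I\subseteq\ker\lambda_x=0$.
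\end{proof}

\section{Two actions of totally disconnected groups}

This section proves Theorem \ref{thm:D}. In the first example the stabilizers are finite, so it also shows that the last condition in Corollary \ref{cor:Lieiso} is needed.

Let $N=\prod_\Z\Z/2$, let $\epsilon_n\in N$ be the generator of the $n$th factor, and let $S$ be the shift, so that $S\epsilon_n=\epsilon_{n+1}$. Put $G=N\rtimes_S\Z$. Fix an irrational $\alpha$ and let $z_n=n\alpha\in\mathbb T=\mathbb R/\Z$. The group $G$ acts freely and minimally on $\mathbb T\times N$: the subgroup $N$ translates the second coordinate, and the generator of $\Z$ acts by $(z,v)\mapsto(z+\alpha,Sv)$. Identify $(z_n,v)$ with $(z_n,v+\epsilon_n)$ for all $n$ and $v$. This equivalence relation is $G$-invariant, and it is closed because $\epsilon_n\to0$ as $|n|\to\infty$. So the quotient $X$ is a compact metrizable minimal $G$-space.

\begin{prop}
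The points of $X$ with trivial stabilizer form a comeager set, and $C(X)\rtimes_rG$ is not simple.
\end{prop}
\begin{proof}
The points lying over $\mathbb T\setminus\{z_n\colon n\in\Z\}$ have trivial stabilizer, and they form a dense $G_\delta$ set. Let
\[
\cH=\bigoplus_{n\in\Z}\cH_n,\qquad\cH_n=\{\xi\in L^2(N)\colon\xi(\cdot+\epsilon_n)=-\xi\}.
\]
A function $f\in C(X)$ acts on $\cH_n$ by multiplication by the $\epsilon_n$-periodic function $f(z_n,\cdot)$. The group $N$ acts by translations, and the generator of $\Z$ maps $\cH_n$ to $\cH_{n+1}$ by $\xi\mapsto\xi\circ S\inv$. This is a nonzero covariant representation. As $G$ is amenable, it integrates to $C(X)\rtimes_rG$. It has no nonzero $N$-fixed vector, so its kernel contains the nonzero projection $p_N$.
\end{proof}

For the second example we need a group that is not $\cs$-simple, but whose reduced $\cs$-algebra has no nontrivial ideal invariant under all automorphisms. We build it in two steps. The first uses an increasing union of open subgroups of the kind introduced by Suzuki \cite{Suzuki} to construct non-discrete $\cs$-simple groups.

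\begin{lem}\label{lem:B}
There is a totally disconnected locally compact group $B$ that is not $\cs$-simple, such that every nonzero ideal of $\cs_r(B)$ contains $p_K$ for some compact open subgroup $K$.
\end{lem}
\begin{proof}
We define countable groups $\Gamma_n$ with tempered representations $\pi_n$. Let $\Gamma_0=\Z/2$ and let $\pi_0$ be the trivial representation. Given $\Gamma_n$, the free product $\Lambda_n=\Gamma_n*\Z$ is $\cs$-simple \cite{PS}. Put
\[
D_n=\bigoplus_{\Lambda_n/\Gamma_n}\Z/2,\qquad\Gamma_{n+1}=D_n\rtimes\Lambda_n.
\]
Let $F_n\le D_n$ be the summand at the trivial coset, so that $\Gamma_n\times F_n\le\Gamma_{n+1}$. Let $\chi_n$ be the character of $D_n$ that is trivial on $F_n$ and nontrivial on every other summand. It is $\Gamma_n$-invariant, so $dg\mapsto\chi_n(d)\pi_n(g)$ is a representation of $D_n\rtimes\Gamma_n$. This representation is tempered because $D_n$ is amenable. Let $\pi_{n+1}$ be its induction to $\Gamma_{n+1}$. The space of $\pi_{n+1}$ is a direct sum indexed by $\Lambda_n/\Gamma_n$. The group $F_n$ acts trivially on the summand at the trivial coset, and by the sign character on all the others. Hence
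\begin{equation}\label{eq:compatible}
\|\pi_{n+1}(a\,p_{F_n})\|=\|\pi_n(a)\|\qquad(a\in\cs_r(\Gamma_n)).
\end{equation}

Let $N_n=\prod_{m\ge n}F_m$ and $B_n=\Gamma_n\times N_n$. Then $B_n=(\Gamma_n\times F_n)\times N_{n+1}$ is an open subgroup of $B_{n+1}$. Let $B=\bigcup_nB_n$. The subalgebras $A_n=\cs_r(\Gamma_n)\otimes p_{N_n}$ of $\cs_r(B)$ are increasing, the inclusions being $a\mapsto a\,p_{F_n}$. Their union is dense, because for $m>n$ the algebra $A_m$ contains all functions in $C_c(B_n)$ that are $N_m$-invariant. By \eqref{eq:compatible}, the representations $\pi_n$ define a $\cs$-seminorm on $\cs_r(B)$. On $A_0$ it is neither zero nor a norm, so $B$ is not $\cs$-simple.

A nonzero ideal $I$ has nonzero intersection with some $A_n$. It thus contains $a\,p_{F_n}\otimes p_{N_{n+1}}$ for some nonzero $a\in\cs_r(\Gamma_n)$. The finite sums $\sum_jb_jag_j$, with $b_j\in\cs_r(\Lambda_n)$ and $g_j\in\Lambda_n$, form a dense left ideal of the simple unital algebra $\cs_r(\Lambda_n)$. So one of them equals $1$. Let $L\le D_n$ be the finite group generated by the groups $g_j\inv F_ng_j$. Then $p_{F_n}g_jp_L=g_jp_L$, and $\sum_jb_j(a\,p_{F_n})g_jp_L=p_L$. Hence $p_{L\times N_{n+1}}\in I$.
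\end{proof}

We will use the following consequence of Kirchberg's slice lemma \cite[Lemma 4.1.9]{Rordam}: every nonzero ideal in a minimal tensor product contains a nonzero elementary tensor.

\begin{lem}\label{lem:H}
There is a totally disconnected locally compact group $H$ that is not $\cs$-simple, and a countable set $\Sigma$ of automorphisms of $H$, such that $\cs_r(H)$ has no nonzero proper $\Sigma$-invariant ideal.
\end{lem}
\begin{proof}
The group $B$ has countably many compact open subgroups. Choose a sequence $(L_i)_{i\ge1}$ of them in which each occurs infinitely often, and let $H$ be the restricted product
\[
H=\bigcup_n\Big(B^n\times\prod_{i>n}L_i\Big).
\]
As $B$ is a direct factor, $H$ is not $\cs$-simple.

Call a subgroup $K=\prod_iK_i$ a \emph{box} if every $K_i\le B$ is compact open and $K_i=L_i$ for almost all $i$. The boxes form a countable neighbourhood base at the identity, so the projections $p_K$ form an approximate unit of $\cs_r(H)$. Every compact open subgroup of $B$ occurs infinitely often among the factors of each box. Hence for any two boxes $K,K'$, some permutation of the coordinates maps $K$ onto $K'$. Such a permutation is an automorphism of $H$, since $H$ is the restricted product with respect to any box. Let $\Sigma$ contain one such automorphism for each pair of boxes.

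The increasing subalgebras $\cs_r(B)^{\otimes n}\otimes p_{\prod_{i>n}L_i}$ have dense union in $\cs_r(H)$. A nonzero ideal therefore contains a nonzero elementary tensor from one of them. By Lemma \ref{lem:B}, it contains $p_K$ for some box $K$. If the ideal is $\Sigma$-invariant, it contains $p_K$ for every box, so it is all of $\cs_r(H)$.
\end{proof}

Choose a free subgroup $\mathbb F_\infty\le\mathrm{SO}(3)$ of countably infinite rank. Let it act on $H$ so that two of the free generators act trivially and the others run through $\Sigma$. Put $G=H\rtimes\mathbb F_\infty$, and let $G$ act on $X=\mathrm{SO}(3)$ by left translations through the quotient $\mathbb F_\infty$.

\begin{prop}
The action $G\curvearrowright X$ is minimal, no stabilizer is $\cs$-simple, and $C(X)\rtimes_rG$ is simple.
\end{prop}
\begin{proof}
Let $\Lambda$ be the kernel of the action of $\mathbb F_\infty$ on $H$. It is a nonabelian free group, so it is dense in $\mathrm{SO}(3)$, whose proper closed subgroups are virtually abelian. In particular the action on $X$ is minimal. Every stabilizer equals $H$, which is not $\cs$-simple.

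We have $C(X)\rtimes_rG\cong A\rtimes_r\mathbb F_\infty$, where $A=C(X)\otimes\cs_r(H)$. The group $\mathbb F_\infty$ acts freely on $X$, hence on the spectrum of $A$. By \cite[Theorem 1]{AS}, every nonzero ideal of $A\rtimes_r\mathbb F_\infty$ therefore meets $A$ in a nonzero invariant ideal $I$. This ideal contains a nonzero elementary tensor $\psi\otimes a$. Since $\Lambda$ acts minimally on $X$ and fixes $a$, it contains $1\otimes a$. So $\{a\in\cs_r(H)\colon1\otimes a\in I\}$ is a nonzero $\Sigma$-invariant ideal, and Lemma \ref{lem:H} gives $I=A$. Thus $C(X)\rtimes_rG$ is simple.
\end{proof}

The two propositions of this section prove Theorem \ref{thm:D}.

\end{document}
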